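\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Fq{\mathbb F_{q}}
\def\Fqm{\mathbb F_{q^m}}
\def\Fqn{\mathbb F_{q^n}}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cX{\mathcal X}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\title{Punctured twisted Gabidulin codes:\\ a short proof of inequivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Csajb\'ok and Siciliano answered a question of Sheekey by showing that many punctured generalized twisted Gabidulin codes are inequivalent to every generalized Gabidulin code. We give a short proof of their theorem under weaker hypotheses. An equivalence would place $t+1$ explicit independent vectors in a space of dimension $t$, so no automorphism group or nucleus has to be computed.
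\end{abstract}

\section{Introduction}

Let $m\le n$. A {\em rank distance code} is a set of $m\times n$ matrices over the finite field $\Fq$, two matrices being at distance $d$ when their difference has rank $d$. A code of minimum distance $m-t+1$ has at most $q^{nt}$ elements \cite{del}, and it is a {\em maximum rank distance} (MRD) code if it has exactly that many. Two codes are {\em equivalent} if one is the image of the other under a map $X\mapsto AX^\rho B$, with $A,B$ invertible and $\rho\in\Aut(\Fq)$, possibly followed by transposition when $m=n$.

The first MRD codes are due to Delsarte \cite{del} and Gabidulin \cite{gab}. Kshevetskiy and Gabidulin \cite{kg} extended them to the {\em generalized Gabidulin codes}. Sheekey \cite{she} then found the {\em generalized twisted Gabidulin codes}, whose equivalences in the square case are studied in \cite{she} and by Lunardon, Trombetti and Zhou \cite{ltz}.

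One {\em punctures} a code of $n\times n$ matrices by multiplying it on the left by an $m\times n$ matrix of rank $m$. Sheekey \cite[Remark 9]{she} asked whether the twisted codes become equivalent to generalized Gabidulin codes after puncturing. Csajb\'ok and Siciliano \cite{cs} gave a negative answer by means of a family $\cH^{(k)}_{m,n,t,\mu,s}$ of punctured codes, recalled in Section~\ref{sec_4}. Here $m$ divides $n$, $\gcd(k,n)=1$, and $\mu\in\Fqn^*$ has norm different from $(-1)^{nt}$ over $\Fq$, which makes the code MRD. Their theorem \cite[Theorem 5.5]{cs} states that $\cH^{(k)}_{m,n,t,\mu,s}$ is equivalent to no generalized Gabidulin code if
\begin{equation}\label{eq_cs}
1\le t\le m-2,\qquad s\not\equiv 0,\pm1,\pm2 \pmod m,\qquad \gcd(n,sk-t)<m.
\end{equation}

The proof in \cite{cs} computes the automorphism group of a certain Gabidulin code, shows that the twisted code contains only one copy of that code, and deduces the automorphism group of the twisted code. This group is then compared with those of all generalized Gabidulin codes, which were found by Liebhold and Nebe \cite{lnebe}. A second approach comes from the work of Trombetti and Zhou \cite{tz}, who determine the nuclei of punctured twisted codes by a case analysis, under restrictions on the parameters. It gives inequivalence when the right nucleus is too small to contain $\Fqn$.

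We replace these computations by a dimension count. The automorphism groups found in \cite{cs} are neither used nor recomputed. Our tool is the comparison of coefficients of the conjugates of a free scalar, which is a standard device: see \cite{cs,she}, \cite[Section 4]{ltz} and \cite[Section 3]{tz}. The saving comes from mapping the twisted code into the Gabidulin code and comparing coefficients {\em modulo the latter}, which is possible because it is an $\Fqn$-subspace. We have not seen the theorem proved in this way.

Section~\ref{sec_2} fixes the notation, and Section~\ref{sec_3} contains two elementary facts on generalized Gabidulin codes. In Section~\ref{sec_4} we prove the theorem. It turns out that the last condition in \eqref{eq_cs} can be dropped, and that the second can be relaxed to $s\not\equiv0\pmod m$, together with $s\not\equiv1\pmod m$ when $t=1$. For a range of values of $s$ the proof also applies to arbitrary puncturings.

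\section{Bilinear forms as linear maps}\label{sec_2}

Put $L=\Fqn$, and let $\Tr$ be the trace from $L$ to $\Fq$. Let $V$ be an $m$-dimensional $\Fq$-subspace of $L$, and let $E$ be the set of $\Fq$-linear maps $V\to L$. With $(au)(x)=a\,u(x)$, this is an $L$-vector space of dimension $m$. We fix $\Fq$-bases $(v_i)$ of $V$ and $(w_j)$ of $L$, and identify $u\in E$ with the bilinear form $\Tr(u(x)y)$ on $V\times L$ and with its matrix $\bigl(\Tr(u(v_i)w_j)\bigr)$. Thus codes are subsets of $E$. Puncturing a code of forms on $L\times L$ amounts to restricting the first argument to such a subspace $V$.

Fix $k$ with $\gcd(k,n)=1$, and let $\theta$ be the {\em inverse} of the automorphism $y\mapsto y^{q^k}$ of $L$. It generates $\Gal(L/\Fq)$. For $j\in\mathbb Z$ let $e_j\in E$ be the restriction of $\theta^j$ to $V$, so that
\begin{equation}\label{eq_shift}
\theta^i\circ(ae_j)=\theta^i(a)\,e_{i+j}\qquad(a\in L).
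\end{equation}

By the Dedekind--Artin lemma, distinct embeddings of a field into $L$ are linearly independent over $L$. Hence every $\Fq$-linear map $\psi\colon L\to L$ has a unique expression $\psi=\sum_i c_i\theta^i$, with $c_i\in L$ and $i$ running modulo $n$. Likewise, if $V=\Fqm$, then $e_j$ depends only on $j$ modulo $m$, and $e_0,\ldots,e_{m-1}$ is an $L$-basis of $E$. In that case we call the $e_j$ {\em monomials}, and we say that $e_j$ {\em occurs} in $u$ if its coefficient in $u$ is non-zero.

\begin{lemma}\label{lem_coeff}
Let $U$ be an $L$-subspace of $E$ and let $u_0,\ldots,u_{n-1}\in E$. If $\sum_i\theta^i(a)u_i\in U$ for all $a\in L$, then every $u_i$ lies in $U$.
\end{lemma}
\begin{proof}
For each $L$-linear functional $\ell$ vanishing on $U$ we have $\sum_i\ell(u_i)\theta^i=0$. Hence $\ell(u_i)=0$ for all $i$.
\end{proof}

\section{Generalized Gabidulin codes}\label{sec_3}

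Let $\tau$ be any generator of $\Gal(L/\Fq)$, let $g\in E$ be injective, and let $1\le t\le m$. The corresponding generalized Gabidulin code is
\[
\cG_t(g,\tau)=\langle g,\ \tau\circ g,\ \ldots,\ \tau^{t-1}\circ g\rangle_L .
\]
This is the usual definition, with the arbitrary $\Fq$-independent elements $g_i=g(v_i)$ of $L$ as evaluation points. The code has dimension $t$ over $L$ \cite{kg}. The first lemma only unwinds the definition of equivalence.

\begin{lemma}\label{lem_equiv}
Let $\cX\subseteq E$ have $q^{nt}$ elements and be equivalent to a generalized Gabidulin code. Then $\psi\circ\cX=\cG_t(g,\tau)$ for some $g$, $\tau$ and some $\psi=\sum_ic_i\theta^i$ with $c_0=1$.
\end{lemma}
\begin{proof}
In matrix form, a generalized Gabidulin code of this size is a set
\begin{equation}\label{eq_matrix}
\Bigl\{\Bigl(\textstyle\sum_{l=0}^{t-1}\Tr\bigl(a_l\,\tau^l(g_i)\,b_j\bigr)\Bigr)_{i,j} : a_0,\ldots,a_{t-1}\in L\Bigr\},
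\end{equation}
where $(g_i)$ and $(b_j)$ are $\Fq$-independent families in $L$ of sizes $m$ and $n$. Equivalences preserve this shape. Indeed, row and column operations replace the two families by other independent families, and so does an automorphism of $\Fq$, once extended to $L$. Transposition interchanges the families and replaces $\tau$ by $\tau^{-1}$, because the trace is $\tau$-invariant.

So $\cX$ itself has the form \eqref{eq_matrix}. Define $g$ by $g(v_i)=g_i$, and define the $\Fq$-linear bijection $\psi$ by $\Tr(\psi(z)b_j)=\Tr(zw_j)$ for all $z\in L$ and all $j$. Then $\psi\circ\cX=\cG_t(g,\tau)$. Some coefficient $c_r$ of $\psi$ is non-zero. Replacing $\psi$ by $\theta^{-r}\circ(c_r^{-1}\psi)$ and $g$ by $\theta^{-r}\circ g$ gives $c_0=1$.
\end{proof}

The second lemma is a comparison of lowest and highest terms, similar to those in \cite[Section 3]{tz}.

\begin{lemma}\label{lem_mono}
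Let $V=\Fqm$ and $\cG=\cG_t(g,\tau)$. Suppose that $\cG$ contains a monomial, and that some monomial occurs in no element of $\cG$. Then $\cG$ is spanned by monomials.
\end{lemma}
\begin{proof}
Let $z_0$ be a monomial occurring in no element of $\cG$, and put $z_i=\tau^i\circ z_0$. Since $\tau$ induces a generator of $\Gal(\Fqm/\Fq)$, the monomials are $z_0,\ldots,z_{m-1}$, and $z_m=z_0$. Write $g=\sum_{i=\alpha}^{\beta}\gamma_iz_i$ with $\gamma_\alpha\gamma_\beta\ne0$ and $1\le\alpha\le\beta\le m-1$. As $z_0$ occurs in $\tau^{m-\beta}\circ g$, we have $m-\beta\ge t$. So all indices stay below $m$ in $g,\tau\circ g,\ldots,\tau^{t-1}\circ g$.

Write a monomial of $\cG$ as $\sum_{l=l_0}^{l_1}a_l(\tau^l\circ g)$ with $a_{l_0}a_{l_1}\ne0$ and $0\le l_0\le l_1<t$. Both $z_{\alpha+l_0}$ and $z_{\beta+l_1}$ occur in it, so $\alpha+l_0=\beta+l_1$. Hence $\alpha=\beta$, and $\cG=\langle z_\alpha,\ldots,z_{\alpha+t-1}\rangle_L$.
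\end{proof}

\section{The inequivalence of punctured generalized twisted Gabidulin codes}\label{sec_4}

Let $1\le t\le m-1$, $s\in\mathbb Z$ and $\mu\in L^*$. Restricting a generalized twisted Gabidulin code to $V\times L$ gives the code $\cH$ of all forms
\[
(x,y)\longmapsto\Tr\Bigl(x\Bigl(\sum_{j=0}^{t-1}a_jy^{q^{kj}}+\mu a_0^{q^{ks}}y^{q^{kt}}\Bigr)\Bigr),\qquad a_0,\ldots,a_{t-1}\in L.
\]
For $V=\Fqm$ this is the code $\cH^{(k)}_{m,n,t,\mu,s}$ of \cite[Section 3]{cs}. We shall not need the condition on the norm of $\mu$.

The form $\Tr(axy^{q^{kj}})=\Tr(\theta^j(ax)y)$ is the element $\theta^j(a)e_j$ of $E$. Writing $a_0=\theta^s(b)$, we obtain
\[
\cH=\langle e_1,\ldots,e_{t-1}\rangle_L+\{\theta^s(b)e_0+\theta^t(\mu b)e_t : b\in L\}.
\]
Any $m$ consecutive maps $e_j,\ldots,e_{j+m-1}$ form a basis of $E$, since they span $\cG_m(e_j,\theta)$. In particular $|\cH|=q^{nt}$.

\begin{proposition}\label{prop_vectors}
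If $\cH$ is equivalent to a generalized Gabidulin code, then some code $\cG=\cG_t(g,\tau)$ contains the $t+1$ vectors
\begin{equation}\label{eq_vectors}
e_1,\ \ldots,\ e_{t-1},\qquad e_0+\lambda e_s,\qquad e_t+\lambda' e_{t-s}
\end{equation}
for suitable $\lambda,\lambda'\in L$.
\end{proposition}
\begin{proof}
Take $\psi=\sum_ic_i\theta^i$ with $c_0=1$ and $\cG=\psi\circ\cH$ as in Lemma~\ref{lem_equiv}. By \eqref{eq_shift}, for all $b\in L$ and $1\le j\le t-1$ the space $\cG$ contains
\begin{align*}
\psi\circ(be_j)&=\sum_i\theta^i(b)\,c_ie_{i+j},\\
\psi\circ\bigl(\theta^s(b)e_0+\theta^t(\mu b)e_t\bigr)&=\sum_i\theta^i(b)\bigl(c_{i-s}e_{i-s}+c_{i-t}\theta^i(\mu)e_i\bigr).
\end{align*}
By Lemma~\ref{lem_coeff}, it contains the coefficient of each $\theta^i(b)$. The index $i=0$ in the first sum gives $e_j$. The indices $i=s$ and $i=t$ in the second give
\[
e_0+c_{s-t}\theta^s(\mu)e_s\qquad\text{and}\qquad\theta^t(\mu)e_t+c_{t-s}e_{t-s}.
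\]
Divide the last vector by $\theta^t(\mu)\neq0$.
\end{proof}

\begin{theorem}\label{th_main}
Let $m$ divide $n$, and let $\gcd(k,n)=1$, $\mu\in\Fqn^*$ and $s\not\equiv0\pmod m$. Suppose that either
\begin{itemize}
\item[i)] $s\not\equiv t\pmod m$ and $1\le t\le m-1$, or
\item[ii)] $s\equiv t\pmod m$ and $2\le t\le m-2$.
\end{itemize}
Then $\cH^{(k)}_{m,n,t,\mu,s}$ is equivalent to no generalized Gabidulin code. In particular, this holds under the conditions \eqref{eq_cs}.
\end{theorem}
\begin{proof}
Suppose otherwise, and let $\cG$ be the $t$-dimensional code given by Proposition~\ref{prop_vectors} for $V=\Fqm$.

In case i), neither $s$ nor $t-s$ is congruent to $0$ or $t$ modulo $m$. So among the vectors \eqref{eq_vectors}, the monomial $e_0$ occurs exactly in $e_0+\lambda e_s$, and $e_t$ occurs exactly in $e_t+\lambda'e_{t-s}$. The other vectors are distinct monomials. Thus all $t+1$ vectors are independent, a contradiction.

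In case ii), the last two vectors are $e_0+\lambda e_t$ and $e_t+\lambda'e_0$. The $t$ independent vectors $e_1,\ldots,e_{t-1},e_0+\lambda e_t$ span $\cG$. Since $2\le t\le m-2$, we have $e_1\in\cG$, and $e_{m-1}$ occurs in no element of $\cG$. By Lemma~\ref{lem_mono}, $\cG$ is spanned by monomials, so it contains every monomial occurring in \eqref{eq_vectors}. These are the $t+1$ independent vectors $e_0,\ldots,e_t$, again a contradiction.

Finally, assume \eqref{eq_cs}. If i) fails, then $t\equiv s\not\equiv1\pmod m$, so ii) holds.
\end{proof}

\begin{remark}
For $k=1$ the last condition in \eqref{eq_cs} forces case i), and Lemma~\ref{lem_mono} is not needed. For other values of $k$, case ii) does arise under \eqref{eq_cs}, for instance when $m=n=7$, $k=2$ and $s=t=3$. In this example $\cH$ is itself $L$-linear. For $m=n$ the inequivalence was known before \cite{cs}; see \cite{ltz,she}. Other ways of distinguishing $L$-linear codes from Gabidulin codes, based on their Galois conjugates, are given in \cite{hm,nph}.
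\end{remark}

\begin{remark}
Case ii) does not extend to $t=1$. For $s=t=1$ we have $\cH=\langle e_0+\theta(\mu)e_1\rangle_L$, which is a Gabidulin code whenever it is MRD.
\end{remark}

Proposition~\ref{prop_vectors} holds for every $V$, so it also applies when $m$ does not divide $n$.

\begin{corollary}
Let $V$ be any $m$-dimensional $\Fq$-subspace of $\Fqn$, and let $1\le t\le m-1$. If $s\ne0,t$ and $|2s-t|<m$, then $\cH$ is equivalent to no generalized Gabidulin code.
\end{corollary}
\begin{proof}
The integers $0,\ldots,t,s,t-s$ all lie within $(m-1)/2$ of $t/2$, hence in a set of $m$ consecutive integers. The corresponding maps $e_j$ form a basis of $E$. In this basis, the argument for case i) shows that the vectors \eqref{eq_vectors} are independent.
\end{proof}

\end{document}
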